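\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Complete control of atom number distributions in lattice-confined spinor gases by repeated quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show analytically that repeated quenches of one lattice depth give complete control over the atom number distribution in the three-dimensional spin-1 Bose-Hubbard model with a generic harmonic trap. Any prescribed distribution can be reached from an unknown polar state without atom loss, once the atom number is at least three times the width of the cloud in lattice sites. The fraction of atoms on evenly occupied sites can therefore approach one, and a gas with an even atom number can be converted entirely into spin singlets. We also determine how quickly the even fraction can grow. Starting from a condensate, and with at most logarithmic site occupations, the smallest odd fraction that $S$ quenches can leave in the bulk of a large cloud scales as $S^{-3+o(1)}$. No Gutzwiller approximation is made.
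\end{abstract}

\maketitle

Antiferromagnetic spinor gases in optical lattices have magnetic properties that depend on the parity of the site occupation $n$. A site can hold a spin singlet only when $n$ is even~\cite{Demler,Imambekov}, so the atom number distribution limits the yield of singlets~\cite{Zhao}. This distribution can be read from spin-mixing dynamics~\cite{Mahmud,Chen}. Austin \emph{et al.} found that it can be tuned by the speed of a lattice quench, and measured even fractions above the equilibrium value of $0.55$ for their sodium gas~\cite{Austin}. Their work treated single ramps, compared them with two-dimensional Gutzwiller simulations, and left open how far better quench sequences could go. Other approaches need additional resources. Number filters discard atoms through a second internal state~\cite{Rabl,Popp}, and singlets can be merged in superlattices~\cite{Sun}. Globally driven superlattices are known to be universal for bosons by a nonconstructive Lie-algebra argument~\cite{Hu}, and explicit protocols exist for noninteracting atoms~\cite{Roth} and for fermions with a control atom~\cite{Calliari}.

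In this paper, we determine what quenches of a plain cubic lattice can achieve in three dimensions, with all intersite correlations retained. We prove that every number distribution is reachable, and we find the optimal exponent relating the odd fraction to the number of quenches. The mechanism is that a tunnelling event acquires a phase between quenches that depends on its position and on the occupations involved. Timed quenches can thus select individual events, as in occupation-sensitive photon-assisted tunnelling~\cite{Ma}.

We describe the gas on a finite cubic lattice of $\Lambda$ sites by the spin-1 Bose-Hubbard Hamiltonian ($\hbar=1$)
\begin{align}
H={}&-J\sum_\nu T_\nu+U_0D+\sum_\nu(v_\nu Q_\nu+f_\nu P_\nu)\notag\\
&+\frac{U_2}{2}\sum_i(\vec F_i^2-2n_i)+q\sum_i(n_{i,1}+n_{i,-1}).\label{H}
\end{align}
Here $\nu=x,y,z$, $D=\sum_in_i(n_i-1)/2$, and $q$ is the quadratic Zeeman energy. The operators $Q_\nu=\sum_ir_{i\nu}^2n_i$ and $P_\nu=\sum_ir_{i\nu}n_i$, with integer coordinates $r_{i\nu}$, describe a harmonic trap with an arbitrary center. $T_\nu$ is the sum of $h_b=\sum_{m_F}(a_{j,m_F}^\dagger a_{i,m_F}+\mathrm{H.c.})$ over the bonds $b=(i,j)$ along $\nu$. Each $h_b$ commutes with $n_b=n_i+n_j$ and obeys $-n_b\le h_b\le n_b$.

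We denote by $\chi_n$ the fraction of atoms on sites with $n$ atoms, and by $\chi_{\rm even}$ its sum over even $n$. Unlike Ref.~\cite{Austin}, we include singly occupied sites, which can only lower $\chi_{\rm even}$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

Our repeated-quench (Quench-\emph{R}) sequence consists of an initial hold and $S$ cycles. In each cycle the lattice is suddenly lowered to a fixed shallow depth for a time of at most $1/J$. It is then held at a fixed large depth where, as in Ref.~\cite{Austin}, tunnelling is neglected. Only the durations vary. We set $J=1$ in the shallow lattice and write $G$ for the sum of its $U_0$ and trap terms. The number $B\ge1$ bounds its $|U_0|$ and its trap energy differences between neighboring sites.

The atoms start with $m_F=0$, and $q$ is kept large. For a fixed sequence and atom number, the limit $q\to\infty$ projects the Hamiltonian onto the kernel of the Zeeman term, with uniform convergence in time~\cite{Facchi}. The $U_2$ term then drops out, because $\vec F^2-2n$ has zero mean for $n$ atoms with $m_F=0$. We take the trap to be generic, meaning that the seven numbers $U_0,v_\nu,f_\nu$ of the deep lattice are rationally independent. Since $D$, $Q_\nu$ and $P_\nu$ have integer spectra, Kronecker's theorem shows that a hold approximates any operator
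\begin{equation}
Z=\exp\Big[i\varphi D+i\sum_\nu(\theta_\nu Q_\nu+\beta_\nu P_\nu)\Big]\label{Z}
\end{equation}
arbitrarily well. We therefore design sequences for scalar bosons with exact operators $Z$. The hold times, and after them a finite $q$, are chosen to make the additional error as small as required.

Our first result identifies the reachable distributions.

\textbf{Theorem 1.} \emph{Let $N\ge2$ atoms with $m_F=0$ occupy a cube of side $L$, in any pure or mixed state, with enough empty lattice around it. Let $\delta>0$, and let $M_1,M_2,\dots$ be nonnegative integers.}

\emph{(a) If $N\ge3L$ and $\sum_nnM_n=N$, a Quench-R sequence independent of the state produces exactly $M_n$ sites with $n$ atoms, for every $n\geq1$, with probability at least $1-\delta$.}

\emph{(b) If $N\le L$, there is a state that keeps $\chi_1=1$ under every sequence.}

\emph{(c) Suppose that no site initially holds more than $K$ atoms, and that $\sum_nnM_n=m\ge2$. A sequence independent of the state produces, with probability at least $1-\delta$, a whole number of copies of the pattern $\{M_n\}$ and at most $(m-1)L^2$ additional single atoms. For fixed $m$ and $K$, the required $\Lambda$ is polynomial in $L$, and $S$ is polynomial in $\Lambda$, $B$ and $1/\delta$. At each time, all occupations are bounded by a constant except with probability $\delta$.}

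Parts (a) and (b) locate the threshold for complete control within a factor of three. Part (c) accepts a remainder, of relative size $O(N^{-1/3})$ at fixed density, in return for polynomial cost. For example, take the $1.2\times10^5$ atoms of Ref.~\cite{Austin} in a cube of side $45$. With $m=2$ and $M_2=1$, at most $2025$ atoms stay unpaired, so $\chi_{\rm even}>0.98$ for small $\delta$. When $n=1$ is excluded, as in that experiment, $\chi_{\rm even}\to1$ as $\delta\to0$.

Our second result concerns the cost of pairing a condensate. We take a product of coherent states with amplitudes $\alpha_i=\alpha(\mathbf r_i/R)$, where the profile $\alpha\ge0$ is bounded and has compact support. The mean atom number $N$ is of order $R^3$. We let $R$ grow with $\Lambda=O(R^3)$ and $B$ fixed, as is appropriate for trap curvatures of order $R^{-2}$. The \emph{bulk} is the dilation by $R$ of any fixed closed ball near which $\alpha$ is positive and Lipschitz. For a Thomas-Fermi profile, any ball strictly inside the cloud qualifies.

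The \emph{odd fraction} is the final mean number of atoms on oddly occupied bulk sites, divided by the initial mean number in the bulk. An evolution is \emph{capped at} $K\ge1$ if, at each time, the probability that some site holds more than $K$ atoms is at most $N^{-6}$.

\textbf{Theorem 2.} \emph{Fix $0<a<1/3$ and $\eta>0$. There are constants $c,C,\epsilon_0>0$ such that, for large $N$ and all $N^{-a}\le\epsilon\le\epsilon_0$:}

\emph{(a) A Quench-R sequence capped at $C\ln N$ achieves an odd fraction of at most $\epsilon$ with}
\begin{equation}
S\le CN^\eta\epsilon^{-1/3}.\label{upper}
\end{equation}

\emph{(b) Every evolution under Eq.~\eqref{H}, with arbitrary time-dependent parameters, that is capped at $K$ and achieves an odd fraction of at most $\epsilon$ satisfies}
\begin{equation}
\mathcal A\equiv\int|J(t)|\,dt\ge c\,\epsilon^{-1/3}/K.\label{lower}
\end{equation}

A Quench-\emph{R} sequence has $\mathcal A\le S$. For $\epsilon=N^{-a}$ and logarithmic caps, the two bounds thus give the optimal law $\epsilon=S^{-3+o(1)}$. Part (b) also covers continuous ramps and spin-mixing dynamics.

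Both constructions are built from two-site gates. Choose an axis $\nu$, a period $w\ge2$ and a residue $r_0$, and call the bonds $(i,j)$ along $\nu$ with $r_{i\nu}\equiv r_0\pmod w$ \emph{dimers}, where $r_{j\nu}=r_{i\nu}+1$. A \emph{layer} applies the same gate to all these dimers. A period longer than the lattice selects one plane of dimers.

We use two kinds of gate. A \emph{beam splitter} is $\exp[-i\vartheta(e^{i\beta}a_j^\dagger a_i+\mathrm{H.c.})]$ with $|\vartheta|\le\pi$; for $\vartheta=\pi/2$ it swaps the two sites up to phases. An \emph{exchange} $(n_i,n_j)\leftrightarrow(n_i',n_j')$ rotates two Fock states with the same total into each other, up to signs, and fixes all other Fock states. Inverses are included.

\textbf{Lemma.} \emph{Consider inputs with at most $N$ atoms in total and at most $K$ on each site and each dimer. For every $\eta>0$ and $0<\delta<1/2$, a Quench-R sequence realizes a given layer within norm error $\delta$ using}
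\begin{equation}
S\le C_\eta\,w\,(BK)^{c_0}(N\Lambda/\delta)^\eta\label{cost}
\end{equation}
\emph{cycles, where $c_0$ is an absolute constant. Throughout, the amplitude for any occupation to exceed $2K+C_\eta$ is at most $\delta$.}

To prove the Lemma, we first cancel the interaction and the trap during tunnelling to any order $p$, in the spirit of dynamically corrected gates~\cite{Khodjasteh}. Conjugation by $Z$ with $\beta_\nu=\pi$ reverses the sign of $T_\nu$, and exponentials of $G$ are of the form \eqref{Z}. We can therefore realize any \emph{word}, by which we mean a finite product of factors $e^{-is\gamma(G\pm T_x\pm T_y\pm T_z)}$ with $s\ge0$ and $e^{is\gamma G}$ with $s$ real. Here $\gamma>0$ is small.

Treat $iG$ and $iT_\nu$ as noncommuting symbols, and let $\mathcal L_k$ be the real space of their Lie polynomials of degree $k$. Let $\mathcal C_k$ consist of those $E\in\mathcal L_k$ for which some word equals $\exp[\gamma^kE+O(\gamma^{k+1})]$. Concatenation and rescaling show that $\mathcal C_k$ is a convex cone, and the listed factors give $\mathcal C_1=\mathcal L_1$.

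Suppose that $\mathcal C_l=\mathcal L_l$ for all $l<k$. By the Baker-Campbell-Hausdorff formula, we can correct one order at a time and obtain, for each $X\in\mathcal L_1$, a word $W(\gamma)=\exp[\gamma X+\gamma^kE_X+\cdots]$. In the word $W(\gamma/u)^u$, the error $E_X$ is multiplied by $u^{1-k}$. Every $E\in\mathcal L_k$ is the leading term of a finite product of exponentials $e^{\gamma X}$, formed from nested group commutators. Substituting our words for these exponentials gives $E+O(u^{1-k})\in\mathcal C_k$. A dense convex subset of a finite-dimensional space is the whole space, so $\mathcal C_k=\mathcal L_k$. Hence $e^{\pm i\gamma T_\nu}$ is matched through order $\gamma^p$ by a word whose length and coefficients are bounded in terms of $p$ alone.

We next select the dimers and the occupation difference. Put $K'=2K+2p$. Temporarily replace $h_b$ by $h_b\mathbf 1(n_b\le K')$, which has norm at most $K'$ and preserves the space with at most $K'$ atoms per site. With $\hat k=n_j-n_i+1$,
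\begin{equation}
Za_j^\dagger a_iZ^\dagger=a_j^\dagger a_i\,e^{i[\varphi\hat k+\theta_\nu(2r_{i\nu}+1)+\beta_\nu]}.
\end{equation}
Set $\beta_\nu=\beta-\theta_\nu(2r_0+1)-\varphi k$. Average $ZT_\nu Z^\dagger$ over $\theta_\nu=\pi l/w$ with $0\le l<w$, and over $\varphi=2\pi l'/(2K'+1)$ with $0\le l'\le2K'$. Within the truncation, and for $|k|\le K'$, the result is
\begin{equation}
H_{\beta,k}=\sum_{\rm dimers}\big[e^{i\beta}a_j^\dagger a_i\mathbf 1(\hat k=k)+\mathrm{H.c.}\big].
\end{equation}
Keeping only $\varphi=0$ gives the generator of a beam splitter instead. Let $\bar H$ be either average. Suzuki's formula matches the exponential of a sum through order $p$, using each summand at most $C_p$ times with coefficients bounded by $C_p$~\cite{Suzuki}. Inserting our words gives a sequence $W(\gamma)$ of at most $C_pwK$ cycles that matches $e^{-i\gamma\bar H}$ through order $p$.

Its error follows from the commutator method of Ref.~\cite{Childs}. For $V=e^{i\gamma\bar H}W$, the operator $V^\dagger\partial_\gamma V$ is a sum of conjugated generators and is $O(\gamma^p)$. When the conjugations are expanded in a Dyson series, the terms below order $p$ must cancel. The remainder consists of unitary conjugates of $p$-fold commutators, with total weight at most $C_p\gamma^p$. Each commutator contains at most $C_p\Lambda$ terms on connected clusters of at most $p+2$ sites. These terms conserve atom number, so the trap enters only through its differences within a cluster. Consequently
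\begin{equation}
\|W(\gamma)-e^{-i\gamma\bar H}\|\le C_p\Lambda(BK^2\gamma)^{p+1}.\label{step}
\end{equation}

To remove the truncation, start the truncated $W(\gamma)$ from an allowed input. Let $y_l$ be the amplitude for a given site to hold at least $K+l$ atoms. It vanishes initially for $l\ge1$, is constant during holds, and otherwise obeys $\dot y_l\le6K'y_{l-1}$. Thus $y_{p+1}\le C_p(K\gamma)^{p+1}$. A bond with $n_b>K'$ has a site with at least $K+p+1$ atoms, and the untruncated $h_b$ has norm at most $N$. By Duhamel's formula, the true sequence obeys Eq.~\eqref{step} on allowed inputs with an extra factor $N$, for $\gamma\le1$.

The ideal evolution preserves the allowed inputs, so the errors of successive steps add. An evolution under $\bar H$ through an angle of at most $\vartheta\ge1$ therefore needs at most $C_p(BK^2\vartheta)^2(N\Lambda/\delta)^{1/p}$ steps. A large enough $C_p$ also keeps each shallow interval below $1/J$. The true state always lies within the accumulated error of a state with at most $K'$ atoms per site. This proves the Lemma for beam splitters.

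For exchanges, note that $H_{\beta,k}$ splits a dimer into two-level systems $\{(n,n+k-1),(n-1,n+k)\}$ and annihilates the remaining states. On these systems $H_{0,k}=\Omega\sigma_x$ and $H_{\pi/2,k}=\Omega\sigma_y$, with $\Omega=\sqrt{n(n+k)}\in[1,K]$. The values of $\Omega^2$ are distinct integers, so the values of $\Omega$ are at least $1/(2K)$ apart. We isolate one of them, $\Omega_*$, by Fourier pulse synthesis~\cite{Pryor}. Define
\begin{equation}
\Phi(\Omega)=\sum_\pm\cos^{2g}\frac{\Omega\pm\Omega_*}{2K}=\sum_{|l|\le g}c_l\cos\frac{l\Omega}{K}.
\end{equation}
The binomial theorem gives $c_l=c_{-l}$ and $\sum_l|c_l|\le2$. On each two-level system,
\begin{equation}
\sum_lc_l\,e^{ilH_{0,k}/2K}H_{\pi/2,k}e^{-ilH_{0,k}/2K}=\Omega\Phi(\Omega)\sigma_y.\label{filter}
\end{equation}
Take $g=\lceil16K^4\ln(K\Lambda/\delta)\rceil$. Since $\cos^{2g}y\le e^{-gy^2}$ for $|y|\le1$, the function $\Phi$ is within $2\delta/(K\Lambda)$ of one at $\Omega_*$ and of zero at every other $\Omega$. Evolution under Eq.~\eqref{filter} for a time $\pi/(2\Omega_*)$ thus performs the selected one-atom exchange on all dimers with error $O(\delta)$.

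Suzuki's formula, applied to these $2\times2$ blocks, reproduces this evolution within $\delta$ using $C_pgK^2(\Lambda/\delta)^{1/p}$ exponentials of $H_{\beta,k}$, with angles at most $C_pg$. We realize each as above, dividing the error allowance equally among them. A general exchange is a one-atom exchange conjugated by at most $K$ others. The total cost is at most $C_pw(BK)^{c_0}(N\Lambda/\delta)^{C/p}$, after absorbing logarithms, and choosing $p>C/\eta$ proves the Lemma.

We now prove Theorem 1(c), using only single-plane layers along $x$. Each of the $L^2$ rows undergoes the same circuit, and swaps allow a gate between any two positions in a row. All the gates permute Fock states up to phases, so it suffices to follow one configuration.

First unload each of the $L$ original positions into $K$ unused positions, using the exchanges $(n,0)\leftrightarrow(n-1,1)$ for $1\le n\le K$. This leaves $KL$ slots with at most one atom each. Then go through all sets of $m$ slots $s_1,\dots,s_m$. For $l=1,\dots,m-1$, apply $(l,1)\leftrightarrow(l+1,0)$ to $s_1$ and $s_{l+1}$. Apply $(m,0)\leftrightarrow(0,m)$ to $s_1$ and an unused storage position. Finally undo the first $m-1$ gates, as in reversible computation~\cite{Bennett}.

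If all $m$ slots were occupied, their atoms are now stored together and the slots are empty. Otherwise nothing has changed. Fewer than $m$ slots in a row remain occupied at the end, because any $m$ of them would have been emptied in their turn. Exchanges $(l,0)\leftrightarrow(l-n,n)$ with unused positions then divide every stored group into the pattern $\{M_n\}$. The circuit has polynomial size and bounded occupations, so the Lemma gives part (c).

For Theorem 1(a), we use the Lemma with $K=N$. Let $|e\rangle$ be the configuration with all atoms on the corner of the cube with the largest coordinates. We claim that for every nonzero state $\psi$ in the cube, some product $W$ of layers within the cube has $\langle e|W|\psi\rangle\ne0$.

Beam splitters generate independent $SU(L)$ transformations of the three coordinates. For a pair of atoms, let $s_\nu$ interchange their $\nu$ coordinates. The Haar average of the projector onto equal $\nu$ coordinates is $(1+s_\nu)/(L+1)$. Bosons have $s_xs_ys_z=1$, so the average of $D$ is
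\begin{equation}
\bar D=\frac{2}{(L+1)^3}\sum_{\rm pairs}(1+s_x+s_y+s_z).
\end{equation}
Let $E_{ll'}$ be the one-body operator that changes coordinate $\nu$ from $l'$ to $l$. Then
\begin{equation}
NL+2\sum_{\rm pairs}s_\nu=\sum_{l,l'}E_{ll'}E_{ll'}^\dagger\ge\sum_lE_{ll}^2\ge N.
\end{equation}
It follows that $\bar D\ge N(N+2-3L)/(L+1)^3>0$. After suitable beam splitters, $\psi$ therefore contains a configuration whose largest occupation is $n\ge2$, say at site $i$.

Exchanges can increase this largest occupation whenever $n<N$. Suppose first that some occupied site $j$ has fewer than $n$ atoms. Move the group at $i$ toward $j$ by $(n,0)\leftrightarrow(0,n)$, which cannot disturb $j$. On meeting an occupied site, merge with it by $(n,l)\leftrightarrow(n+l,0)$.

Suppose instead that all occupied sites hold $n$ atoms. Choose another such site $j$, an axis along which $i$ and $j$ differ, and a neighbor of $j$ in the cube along that axis. If the neighbor is occupied, merge it with $j$. If not, apply $(n,0)\leftrightarrow(n-1,1)$ with the first entry on the plane of $j$. Site $i$ is unaffected because $n\ge2$, and we are in the first case. All atoms can thus be gathered and moved to the corner. Exchanges permute configurations, so no amplitudes cancel, and the claim follows.

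We also need to remove the component $|e\rangle$ from the cube without touching the others. Let $X_\nu$ be the layer $(N,0)\leftrightarrow(N-1,1)$ across the face through that corner normal to $\nu$. It takes $|e\rangle$ to a configuration $|e_\nu\rangle$ with one atom outside the cube. Put
\begin{equation}
\sigma=X_xX_yX_x^{-1}X_y^{-1},\qquad\tau=\sigma X_z\sigma^{-1}X_z^{-1}.
\end{equation}
The two-state rotations making up the $X_\nu$ act on disjoint states unless they split a group on the same site. Only the corner lies on all three faces. Hence $\tau$ fixes all configurations other than $|e\rangle$ and the $|e_\nu\rangle$, and direct substitution gives $\tau|e\rangle=\pm|e_x\rangle$.

Conjugating $\tau$ by moves $(N,0)\leftrightarrow(0,N)$, which fix the $|e_\nu\rangle$, gives an operator $\tau'$ in which an unused storage site takes the place of the corner. Then $\tau'^{-1}\tau$ transfers $|e\rangle$ to that site, and fixes the rest of the cube and all previously stored components. We choose storage sites with a common $x$ and with all three coordinates outside the range of the cube, so that layers within the cube leave them alone.

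Now alternate products $W$ with such transfers. The part of the state remaining in the cube is $A\psi$, where $A$ is a contraction. The vectors whose norm $A$ preserves form a subspace. While this subspace is nonzero, the claim supplies a further round that lowers its dimension. Finitely many rounds thus give $\|A\|<1$, and repeating them makes the remaining probability arbitrarily small for every input. Dividing the stored group along $x$ into the pattern $\{M_n\}$ proves part (a).

For Theorem 1(b), multiply a Slater determinant in the $x$ coordinates, one in the $y$ coordinates, and a symmetric function of the $z$ coordinates. This bosonic state exists when $N\le L$. Tunnelling and the trap preserve each of the three permutation symmetries. Two atoms never share a site in a state with these symmetries, so both interaction terms vanish on it. This completes the proof of Theorem 1.

We turn to Theorem 2(a). The idea is to let a small group of atoms travel through the gas and collect the parity of the sites it passes. Such groups resemble the pointers of globally controlled lattice computers~\cite{Vollbrecht}. Divide the lattice into cubic \emph{cells} of side $w=\lceil(C\ln N)^{1/3}\rceil\ge4$, and group them into \emph{blocks} of $\ell^3$ cells, with $\ell=\lceil\epsilon^{-1/3}\rceil$. A coordinate modulo $w$ is called an \emph{offset}. By the Poisson tail bound, no cell holds more than some $K_0=O(\ln N)$ atoms, except with total probability $N^{-10}$.

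Along each axis, $w-1$ beam-splitter layers rotate the uniform mode of a cell onto offset $0$. The state remains coherent. If $\bar\alpha$ is the mean amplitude in a cell, its corner now has mean occupation $w^3\bar\alpha^2$. Its other sites together have mean occupation $\sum_i(\alpha_i-\bar\alpha)^2$, which is at most $Cw^5/R^2$ in and near the bulk. Call a cell \emph{good} if its corner holds at least $25$ atoms and its other sites are empty. For a large enough constant in $w$, each of these cells is good except with probability $Cw^5/R^2$.

The remaining layers permute configurations. Suppose for now that all cells are good. On $x$ offsets $0$ and $1$, apply $(n,0)\leftrightarrow(12,n-12)$ for even $n$ and $(n,0)\leftrightarrow(15,n-15)$ for odd $n$, with $25\le n\le K_0$. Then swap offsets $1$ and $3$. Each cell now has a \emph{register} of $12$ or $15$ atoms at its corner, and an even remainder of at least $10$ atoms on another site.

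\begin{table}[tb]
\caption{Exchanges on offsets $(0,1)$ along each axis. The first entry is the register and the second is the collector.}\label{gates}
\begin{ruledtabular}
\begin{tabular}{ccc}
Axis & Launch & Collect\\ \hline
$x$ & $(12,0)\leftrightarrow(4,8)$ & $(15,8)\leftrightarrow(14,9)$\\
 & $(15,0)\leftrightarrow(6,9)$ & $(15,9)\leftrightarrow(16,8)$\\
$y$ & $(8,0)\leftrightarrow(6,2)$ & $(9,2)\leftrightarrow(6,5)$\\
 & $(9,0)\leftrightarrow(4,5)$ & $(9,5)\leftrightarrow(12,2)$\\
$z$ & $(2,0)\leftrightarrow(0,2)$ & $(5,2)\leftrightarrow(4,3)$\\
 & $(5,0)\leftrightarrow(2,3)$ & $(5,3)\leftrightarrow(6,2)$
\end{tabular}
\end{ruledtabular}
\end{table}

We treat the axes $x,y,z$ in turn, using Table~\ref{gates}. The launch gates are applied with period $\ell w$, in the first plane of cells of each block. They create a \emph{collector} at offset $1$. To advance all collectors by one cell, we swap offsets $1$ and $2$, and then swap offset $2$ with offset $1$ of the next cell. This takes $O(w)$ layers of period $w$. We advance $\ell-1$ times, applying the collect gates with period $w$ after each advance.

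Each collector thereby meets every other register on its line of the block once. The table shows that all registers end up even, and that the collector carries their total parity. The $x$ collectors hold $8$ or $9$ atoms and serve as the $y$ registers. The $y$ collectors hold $2$ or $5$ atoms and serve as the $z$ registers.

Finished sites are not disturbed by later stages. They could acquire a collector only by triggering a launch, which requires $8$ atoms in the $y$ stage or $2$ in the $z$ stage. The $x$ stage leaves nonzero even occupations of $4$, $6$ or at least $10$, and the $y$ stage leaves $4$, $6$, $8$ or $12$. Each block thus ends with at most one odd site, which holds three atoms.

No influence travels farther than $\ell-1$ cells along any axis. The same conclusion therefore holds for any block whose $27$ surrounding blocks, itself included, contain only good cells. In every configuration the occupations stay at most $K_0$, since all exchanges involve at most $K_0$ atoms. The mean number of atoms on odd sites, per bulk site, is then at most
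\begin{equation}
\frac{C}{(\ell w)^3}+\frac{CK_0\ell^3w^5}{R^2}.
\end{equation}
The first term is $o(\epsilon)$ because $w\to\infty$, and the second is $o(\epsilon)$ because $\epsilon^2R^2\ge cN^{2/3-2a}$.

We used $O(K_0+w\ell)$ layers of period $w$ and six of period $\ell w$. Applying the Lemma with $K=2K_0$, $\delta=N^{-5}$, at most $K_0\Lambda$ atoms, and a sufficiently small exponent gives Eq.~\eqref{upper}. The total norm error, including the discarded Poisson tail, is $O(N^{-4})$. This establishes the cap and changes the mean number of atoms on odd sites by only $O(N^{-3})$, which proves Theorem 2(a).

To prove Theorem 2(b), we show that the parity of a large cube stays random. The argument combines light-cone limits on state preparation~\cite{Lieb,Bravyi} with the stability of string operators under symmetric evolution~\cite{HuangChen}. We may assume $K\mathcal A\le\epsilon^{-1/3}\le N^{1/9}$. Replace each $h_b$ by $h_b\mathbf 1(n_b\le2K)$. The omitted operator annihilates configurations with all $n_i\le K$, and is bounded by $6|J|\hat N$, where $\hat N$ is the total number operator. Duhamel's formula and the Cauchy-Schwarz inequality bound the change in the final state by $6\mathcal A\langle\hat N^4\rangle^{1/4}N^{-3/2}=o(1)$.

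Let $U$ be the truncated evolution. Let $\Pi$ be the parity of the atom number in a bulk cube of side $2\rho+1$ with center $o$. Only the tunnelling term $H_\partial$ across its surface fails to commute with $\Pi$, and this term anticommutes with it. The unitary $Y=\Pi U^\dagger\Pi U$ thus obeys
\begin{equation}
\dot Y=-2iY\,U^\dagger H_\partial U.\label{Y}
\end{equation}
Define $U'$ and $Y'$ in the same way, with the six bonds at $o$ removed.

For an operator $O$, let $\Gamma_b(t)$ be the largest norm of its evolved commutator with a unit-norm operator on bond $b$. After the on-site terms are removed in the interaction picture, the Lieb-Robinson recursion~\cite{Lieb,Bravyi} reads
\begin{equation}
\Gamma_b(t)\le\Gamma_b(0)+4K\sum_{b'\cap b\ne\emptyset}\int_0^t|J(s)|\Gamma_{b'}(s)\,ds.
\end{equation}
The sum has at most $11$ terms, and at least $\rho-1$ iterations are needed to connect a central bond to a surface bond. Over any time interval, the commutator of their hopping operators is therefore at most $8K^2(44K\mathcal A)^{\rho-1}/(\rho-1)!$. Duhamel's formula expresses $U^\dagger H_\partial U-U'^\dagger H_\partial U'$ as a time integral of such commutators. Summing over the $6(2\rho+1)^2$ surface bonds and integrating Eq.~\eqref{Y} gives
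\begin{equation}
\|Y-Y'\|\le C\rho^2(K\mathcal A)^2\frac{(44K\mathcal A)^{\rho-1}}{(\rho-1)!}.
\end{equation}
For $\rho=\lceil44e^2K\mathcal A\rceil+\rho_0$, this is at most $C\rho^4e^{-\rho}$, which is small when the constant $\rho_0$ is large.

Under $U'$ the central site stays uncorrelated with the rest and keeps its Poisson distribution. Hence $|\langle U'^\dagger\Pi U'\rangle|\le e^{-2\alpha_o^2}$, which is bounded away from one in the bulk. Under the true evolution, the cube therefore has an odd total with probability at least $c$. It then contains at least one atom on an odd site. Since $\rho=o(R)$, the bulk contains at least $cR^3/\rho^3$ disjoint cubes. We obtain $\epsilon\ge c/(1+K\mathcal A)^3$, which is Eq.~\eqref{lower} for small $\epsilon_0$.

The pairs produced by Theorem 1 can be converted into singlets with the Zeeman pulse of Huang, Chang, and Yip~\cite{Huang}. In the basis $|n_1,n_0,n_{-1}\rangle=|0,2,0\rangle,|1,0,1\rangle$, a pair in the deep lattice has the Hamiltonian $\sqrt2U_2\sigma_x+(U_2/2-q)\sigma_z$, up to a constant. Holding at $q=3U_2/2$ for a time $\pi/(2\sqrt3U_2)$ takes $|0,2,0\rangle$ to the singlet $(|0,2,0\rangle-\sqrt2|1,0,1\rangle)/\sqrt3$, up to a phase, and the singlet is stationary at $q=0$. For even $N\ge3L$, part (a) thus turns any state of $m_F=0$ atoms in the cube, whatever its entropy, into $N/2$ singlets with probability $1-\delta$. The entropy is carried by the positions of the pairs.

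These results concern the single-band model with sudden quenches, known parameters, no losses, and no tunnelling during holds. They establish what this model allows, and the sequences are not yet practical. The constants in Eq.~\eqref{cost} are large. Theorem 1(a) has no useful cost bound and passes through occupations at which a real gas would leave the lowest band, whereas Theorems 1(c) and 2 use bounded and logarithmic occupations, respectively. We have also counted quenches rather than elapsed time, and the holds supplied by Kronecker's theorem can be very long. If $v_\nu$ and $f_\nu$ can be tuned over fixed intervals during a hold, each $Z$ takes a bounded time, with the duration fixing $\varphi$ and the trap fixing the other angles. Equations~\eqref{upper} and \eqref{lower} then also determine the optimal duration.

In conclusion, repeated quenches of a cubic lattice can produce any atom number distribution in the trapped three-dimensional spin-1 Bose-Hubbard model, from an unknown polar state and without discarding atoms. This includes complete pairing into spin singlets. For a condensate, a parity-collecting sequence and a matching locality bound show that the optimal bulk odd fraction decreases as the inverse cube of the number of quenches, up to subpolynomial factors.

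\end{document}
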